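\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\IND}{\mathcal{I}}

\title{A Short Proof of the Correlation Gap Bound\\ for Summable Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the expected cost of a random set whose marginal probabilities are known and whose correlations are not. Agrawal, Ding, Saberi and Ye proved that if the cost function is non-decreasing and has a cross-monotone, $\beta$-budget balanced, weakly $\eta$-summable cost-sharing scheme, then correlations can raise the expected cost above its independent value by a factor of at most $\eta\beta\,e/(e-1)$. We give a self-contained proof of this theorem, with the same hypotheses and the same constant, in under a page. The idea is to replace the cost of a set by the largest total charge that the scheme can collect from its elements when they arrive one at a time. This function satisfies the one inequality on which the standard argument for submodular functions depends. No splitting of elements and no information about the worst case distribution is needed.
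\end{abstract}

\section{Introduction}

In many stochastic optimization problems, a decision $x\in C$ is made first, a random set $S\subseteq V$ of demands is revealed next, and a cost $f(x,S)$ is paid. Often only the probabilities $p_i=\Pr(i\in S)$ are available. Following Scarf \cite{scarf}, one can guard against every joint distribution consistent with this data by solving
\begin{equation}\label{eq:robust}
\min_{x\in C}\ \max_{\mathcal D}\ \Big\{\E_{S\sim\mathcal D}[f(x,S)]\ :\ \Pr_{S\sim\mathcal D}(i\in S)=p_i\ \text{ for all } i\in V\Big\}.
\end{equation}
An easier course is to treat the demands as independent. Agrawal, Ding, Saberi and Ye \cite{adsy} (see also the journal version \cite{adsy12}) introduced the \emph{correlation gap} to measure what this loses. Their main theorem bounds the gap by $\eta\beta\,e/(e-1)$ for non-decreasing costs with an $(\eta,\beta)$-cost-sharing scheme, a class that includes submodular functions, facility location and Steiner tree.

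The proof in \cite{adsy}, which the recent survey \cite{le} also follows, has several stages. It first treats instances whose worst case distribution is uniform on the blocks of a partition, by a recursion through the blocks sorted by cost. It reduces a general instance with rational marginals to this case by splitting elements into copies, and proves three properties of the splitting. It then constructs a cost-sharing scheme on the copies. This scheme is shown to be cross-monotone only for certain pairs of sets, so the first stage has to be checked again under the weaker hypothesis.

For submodular functions there is a more direct route. Calinescu, Chekuri, P\'al and Vondr\'ak \cite{ccpv} let the independent set grow in continuous time and derive a differential inequality for its expected value; a different proof is in \cite{cvz}. The argument of \cite{ccpv} rests on the inequality of Nemhauser, Wolsey and Fisher \cite{nwf},
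\begin{equation}\label{eq:nwf}
f(A)\le f(S)+\sum_{i\in A}\big(f(S\cup\{i\})-f(S)\big)\qquad\text{for all }A,S\subseteq V,
\end{equation}
which characterizes non-decreasing submodular functions and therefore fails for the other costs in the class. We show that every cost-sharing scheme supplies a substitute for \eqref{eq:nwf}. Our results are as follows.

\begin{itemize}
\item \emph{An inequality for cost-sharing schemes:} From the scheme we define a non-decreasing set function $h\le\eta f$. We show that \eqref{eq:nwf} holds with $f/\beta$ on the left and $h$ on the right (Lemma~\ref{lem:key}). The proof uses each property of the scheme once.

\item \emph{A short proof of the correlation gap bound:} Averaging this inequality and integrating it once gives the theorem of \cite{adsy} in full, for arbitrary real marginals. Splitting, partitions, the recursion and the second scheme all disappear.

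\item \emph{A sharper constant:} If every marginal is at least $\bar p>0$, a small change to the same computation replaces $1-1/e$ by $1-(1-\bar p)^{1/\bar p}$.
\end{itemize}

The function $h$ and Lemma~\ref{lem:key} are, to our knowledge, new. The other ingredients are borrowed. The total charge $\Phi$ below is the quantity that defines summability in Roughgarden and Sundararajan \cite{rs06}. Its expectation under one fixed ordering is what \cite{adsy} tracks, also using cross-monotonicity to compare it with the shares in a larger set. Maximizing over subsets to obtain monotonicity is a familiar device, used for correlation gaps by Rubinstein and Singla \cite{rubinstein}. The final integration is the argument of \cite{ccpv}, which we carry out by differentiating a polynomial, as in Vondr\'ak \cite{vondrak}, in place of Poisson clocks.

Section~\ref{sec:gap} defines the correlation gap, and Section~\ref{sec:class} states the theorem and recalls its consequences. Section~\ref{sec:proof} contains the entire proof and relies on no outside result. Section~\ref{sec:sharp} gives the sharper constant.

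\section{Correlation Gap}\label{sec:gap}

An instance $(f,V,\{p_i\})$ consists of a cost function, a finite ground set and marginals $p_i\in[0,1]$. For a decision $x$, let $\LP(x)$ be the inner maximum in \eqref{eq:robust}. Let $\IND(x)$ be the expected cost when each $i$ belongs to $S$ independently with probability $p_i$. The \emph{correlation gap} at $x$ is $\LP(x)/\IND(x)$. We state bounds in the form $\LP(x)\le\kappa\,\IND(x)$, which also covers the case $\IND(x)=0$.

Suppose that such a bound holds for all $x\in C$, and that $x_I$ minimizes $\IND$. The independent distribution is feasible in \eqref{eq:robust}, so for every $x\in C$,
\[
\LP(x_I)\le\kappa\,\IND(x_I)\le\kappa\,\IND(x)\le\kappa\,\LP(x).
\]
Thus $x_I$ is a $\kappa$-approximate solution of \eqref{eq:robust}. From now on we fix $x$ and write $f(S)$, $\LP$ and $\IND$.

\medskip
\noindent{\bf Example 1.} ({\it Tightness, from \cite{adsy}}) Let $|V|=n$ and $p_i=1/n$, and let every nonempty set cost $1$ and the empty set cost $0$. A uniformly random singleton has these marginals, so $\LP=1$, whereas $\IND=1-(1-1/n)^n$. The gap tends to $e/(e-1)$ as $n$ grows. \qed

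\section{Functions with summable cost shares}\label{sec:class}

The schemes of \cite{adsy} assign shares $\chi(i,S,\sigma_S)$ that may depend on an ordering $\sigma_S$ of the set $S$. We write the pair $(S,\sigma_S)$ as a \emph{list}, that is, a possibly empty sequence of distinct elements of $V$. In expressions such as $f(R)$, $i\in R$ and $R\subseteq S$, a list $R$ stands for its set of elements. A \emph{sublist} is obtained by deleting elements and keeping the order of the rest. For $i\in R$, let $R_{\le i}$ be the initial segment of $R$ that ends with $i$. For $i\notin R$, let $Ri$ be $R$ with $i$ appended.

A cost-sharing scheme assigns a real number $\chi(i,R)$ to every list $R$ and every $i\in R$. If the elements of $R$ arrive in order and each pays its share on arrival, the total charge is
\[
\Phi(R)=\sum_{i\in R}\chi(i,R_{\le i}).
\]
For $\eta,\beta>0$, we call $\chi$ an \emph{$(\eta,\beta)$-cost-sharing scheme} for $f$ if it has the following three properties. They are those of \cite{adsy}, in list notation.
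\begin{enumerate}
\item {\it $\beta$-budget balance:} $f(R)/\beta\le\sum_{i\in R}\chi(i,R)\le f(R)$ for every list $R$.
\item {\it Cross-monotonicity:} $\chi(i,T)\le\chi(i,R)$ whenever $R$ is a sublist of $T$ and $i\in R$.
\item {\it Weak $\eta$-summability:} $\Phi(R)\le\eta f(R)$ for every list $R$.
\end{enumerate}

\begin{theorem}[Agrawal, Ding, Saberi and Ye \cite{adsy}]\label{th:main}
Let $(f,V,\{p_i\})$ be an instance such that, for every feasible $x$, the function $f(x,\cdot)$ is non-decreasing and has an $(\eta,\beta)$-cost-sharing scheme. Then, at every feasible $x$,
\[
\LP\le\eta\beta\,\frac{e}{e-1}\,\IND .
\]
\end{theorem}

By Section~\ref{sec:gap}, this has an algorithmic consequence.

\begin{corollary}
For such instances, a decision that is optimal under independence solves \eqref{eq:robust} to within a factor $\eta\beta\,e/(e-1)$.
\end{corollary}

Budget balance for the empty list forces $f(\emptyset)=0$. First stage costs are nevertheless covered, because a bound $\LP\le\kappa\,\IND$ with $\kappa\ge1$ remains true when a non-negative constant is added to $f$. We briefly recall the applications given in \cite{adsy}, with $n=|V|$.

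\subsection{Submodular functions}
Let $f$ be non-decreasing and submodular with $f(\emptyset)=0$. The shares $\chi(i,R)=f(R_{\le i})-f(R_{\le i}\setminus\{i\})$ are cross-monotone by submodularity, and their sum telescopes to $\Phi(R)=f(R)$. Hence $\eta=\beta=1$ and the gap is at most $e/(e-1)$. Example~1 shows that this is best possible.

\subsection{Facility location and Steiner tree}
Metric uncapacitated facility location has a cross-monotone scheme with $\beta=3$ and $\eta=O(\log n)$ \cite{pt,rs07}. Rooted Steiner tree has one with $\beta=2$ and $\eta=O(\log^2 n)$ \cite{jv,rs06}. The gaps are therefore $O(\log n)$ and $O(\log^2 n)$ respectively.

\subsection{Welfare maximization}\label{sec:welfare}
Suppose that the goods in $V$ are divided among $K$ players with a common utility $f$ as in Theorem~\ref{th:main}, and put $p_i=1/K$. In any allocation, the bundle of a uniformly random player has these marginals, so the optimal welfare is at most $K\LP$. Giving each good to an independent uniformly random player yields expected welfare $K\IND$, which is at least $(1-1/e)/(\eta\beta)$ times the optimum.

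\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. Let $h(S)$ be the largest total charge that can be collected from elements of $S$:
\[
h(S)=\max\{\Phi(R)\ :\ R\text{ is a list},\ R\subseteq S\}.
\]
We first compare $h$ with $f$, with no probability involved. We then follow the expected value of $h$ as the marginals grow from $0$ to $p_i$.

\begin{lemma}\label{lem:key}
The function $h$ is non-decreasing, $h(\emptyset)=0$, and $h\le\eta f$. Moreover, for all $A,S\subseteq V$,
\begin{equation}\label{eq:key}
\frac{f(A)}{\beta}\ \le\ h(S)+\sum_{i\in A}\big(h(S+i)-h(S)\big).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are immediate from the definition. Choose a list $R\subseteq S$ with $\Phi(R)=h(S)$. Summability and the monotonicity of $f$ give $h(S)\le\eta f(R)\le\eta f(S)$.

Let $T$ be the list $R$ followed by the elements of $A\setminus R$ in any order. Then $R_{\le i}$ is a sublist of $T$ for $i\in R$, and $Ri$ is a sublist of $T$ for $i\in A\setminus R$. By the monotonicity of $f$, budget balance and cross-monotonicity, in that order,
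\[
\frac{f(A)}{\beta}\ \le\ \frac{f(T)}{\beta}\ \le\ \sum_{i\in T}\chi(i,T)\ \le\ \Phi(R)+\sum_{i\in A\setminus R}\chi(i,Ri).
\]
For $i\in A\setminus R$, the list $Ri$ is contained in $S+i$, so
\[
\chi(i,Ri)=\Phi(Ri)-\Phi(R)\le h(S+i)-h(S).
\]
The remaining terms of \eqref{eq:key}, those with $i\in A\cap R$, are zero because $R\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $t\in[0,1]$, let $S_t$ contain each $i$ independently with probability $tp_i$, and put $u(t)=\E[h(S_t)]$. By Lemma~\ref{lem:key}, $u(0)=0$ and $u(1)\le\eta\IND$. The expectation of $h$ under a product distribution is a polynomial in the marginals. It is affine in the $i$th marginal, with slope $\E[h(S+i)-h(S-i)]$. The chain rule therefore gives
\begin{equation}\label{eq:deriv}
u'(t)=\sum_{i\in V}p_i\,\E\big[h(S_t+i)-h(S_t-i)\big].
\end{equation}
Now average \eqref{eq:key} over a set $A$ drawn from the worst case distribution and, independently, over $S=S_t$. Since $\Pr(i\in A)=p_i$, we obtain
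\begin{equation}\label{eq:avg}
\frac{\LP}{\beta}\ \le\ u(t)+\sum_{i\in V}p_i\,\E\big[h(S_t+i)-h(S_t)\big]\ \le\ u(t)+u'(t),
\end{equation}
where the last step uses \eqref{eq:deriv} and $h(S_t)\ge h(S_t-i)$. Multiply by $e^t$ and integrate over $[0,1]$:
\[
(e-1)\,\frac{\LP}{\beta}\ \le\ \int_0^1\big(e^tu(t)\big)'\,dt\ =\ e\,u(1)\ \le\ e\,\eta\,\IND . \qedhere
\]
\end{proof}

For the submodular shares of Section~\ref{sec:class} we have $h=f$, and \eqref{eq:key} is exactly \eqref{eq:nwf}. In general we neither claim nor need that $h$ is submodular.

The saving over \cite{adsy} comes from how the ordering is chosen. There, a single ordering must keep each set of the worst case distribution contiguous, and splitting makes this possible by making those sets disjoint. Here the ordering is chosen for the set $S$, and the elements of $A$ are appended to it. As a result, the worst case distribution enters only through its value and its marginals.

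\section{Marginals bounded away from zero}\label{sec:sharp}

The last step of \eqref{eq:avg} ignores the chance that $i$ already belongs to $S_t$. Accounting for it improves the constant.

\begin{theorem}\label{th:sharp}
In the setting of Theorem~\ref{th:main}, suppose that $p_i\ge\bar p>0$ for all $i\in V$. Then
\[
\IND\ \ge\ \frac{1-(1-\bar p)^{1/\bar p}}{\eta\beta}\,\LP .
\]
\end{theorem}

\begin{proof}
The difference $h(S_t+i)-h(S_t)$ is zero if $i\in S_t$, and equals $D_i=h(S_t+i)-h(S_t-i)$ otherwise. The variable $D_i$ is non-negative and independent of the event $i\in S_t$. Hence
\[
\E\big[h(S_t+i)-h(S_t)\big]=(1-tp_i)\,\E[D_i]\le(1-t\bar p)\,\E[D_i].
\]
Put $v=\LP/\beta-u$. By \eqref{eq:deriv} and the first inequality of \eqref{eq:avg}, we have $v(t)+(1-t\bar p)\,v'(t)\le0$. This says that $v(t)(1-t\bar p)^{-1/\bar p}$ is non-increasing on $[0,1)$, so $v(t)\le(1-t\bar p)^{1/\bar p}\,\LP/\beta$. Let $t\to1$ and use $u(1)\le\eta\IND$.
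\end{proof}

Example~1 attains equality in Theorem~\ref{th:sharp} for every $n$. In Section~\ref{sec:welfare}, the theorem replaces $1-1/e$ by $1-(1-1/K)^K$. That constant is known for submodular welfare maximization \cite{fns}, and it is implicit in the treatment of partition instances in \cite{adsy}.

\end{document}
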